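\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}

\begin{document}

\title{Growth rates for the viscous 2D Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove lower bounds for the Sobolev norms of the density in the 2D Boussinesq equation with viscosity and no thermal diffusion. For the symmetric data of Kiselev, Park and Yao, we raise the growth exponent of $\|\rho(t)\|_{\dot H^s}$ from $\frac s{10}$ to $\frac s4$ in the plane, and from $\frac{s(2s-1)}{8s-2}$ to $\frac{2s-1}6$ in the torus. For planar densities with a single hump and $s>2$ we reach every exponent below $\frac{s^2}{3s+2}$. Among estimates that are uniform in the data, this is within $\frac29$ of the best possible. In the torus we also remove all symmetry assumptions: growth occurs for an explicit open set of smooth data, and for generic Sobolev data.
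\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid with velocity $u$ and non-diffusive density $\rho$ is modeled under gravity by the Boussinesq equation
\begin{equation}\label{B}
\begin{split}
&\rho_t+u\cdot\nabla\rho=0,\\
&u_t+u\cdot\nabla u=-\nabla p-\rho e_2+\nu\Delta u,\qquad x\in\Omega,\ t>0,\\
&\nabla\cdot u=0.
\end{split}
\end{equation}
Here $\nu>0$, the initial data are $(\rho_0,u_0)$ with $\nabla\cdot u_0=0$, and $\Omega$ is $\R^2$ or $\T^2=(-\pi,\pi]^2$. Smooth solutions are global by the work of Hou--Li \cite{HL}, Chae \cite{Ch} and Hu--Kukavica--Ziane \cite{HKZ}. In $\T^2$, Kukavica--Wang \cite{KW} proved that $\|\rho(t)\|_{H^1}$ grows at most exponentially. We are concerned with lower bounds.

\subsection{Symmetric initial data}
Kiselev--Park--Yao \cite{KPY} proved growth under the following assumptions.
\begin{itemize}
\item[\textbf{(A1)}] $\rho_0$ and $u_0$ are smooth, with compact support if $\Omega=\R^2$.
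\item[\textbf{(A2)}] In $x_2$, the functions $\rho_0,u_{02}$ are odd and $u_{01}$ is even. If $\Omega=\T^2$, then also in $x_1$ the functions $\rho_0,u_{02}$ are even and $u_{01}$ is odd, and $\rho_0(0,\cdot)=0$.
\item[\textbf{(A3)}] $x_2\rho_0\ge0$ and $\rho_0\not\equiv0$.
\end{itemize}
They showed that $\limsup_{t\to\infty}t^{-\alpha}\|\rho(t)\|_{\dot H^s}=\infty$ for $s\ge1$, with $\alpha=\frac s{10}$ in $\R^2$ and $\alpha=\frac{s(2s-1)}{8s-2}$ in $\T^2$. They also gave a sub-exponential upper bound in $H^1$, and raised the question of sharp rates. In a periodic channel with no-slip walls, Park \cite{P} later obtained $\limsup t^{-k/4}\|\partial_1\rho(t)\|_{H^k}=\infty$ for densities of ``bubble'' type. His argument builds on Kiselev--Yao \cite{KY} for the porous media equation and Leblond \cite{L} for the Stokes-transport system.

Our first result has the same hypotheses as that of \cite{KPY}.

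\begin{theorem}\label{T1}
Assume \textup{(A1)--(A3)}. Let
\[
\alpha=\frac s4,\ \ s>0\quad\text{if }\Omega=\R^2;\qquad\quad
\alpha=\frac{2s-1}6,\ \ s>\frac12\quad\text{if }\Omega=\T^2.
\]
Then
\[
\lim_{t\to\infty}\|\rho(t)\|_{\dot H^s}=\infty\qquad\text{and}\qquad
\limsup_{t\to\infty}t^{-\alpha}\|\rho(t)\|_{\dot H^s}=\infty .
\]
Moreover, for each $M$ the set $J_M=\{t\ge1:\|\rho(t)\|_{\dot H^s}\le Mt^\alpha\}$ has logarithmic density zero, that is, $\int_{J_M\cap[1,T]}\frac{dt}t=o(\log T)$. In $\T^2$ we even have
\begin{equation}\label{integral}
\int_0^\infty\|\rho(t)\|_{\dot H^s}^{-1/\alpha}\,dt<\infty .
\end{equation}
\end{theorem}

The exponent is strictly larger than in \cite{KPY}, except for $s=1$ in $\T^2$, where both equal $\frac16$. In the plane, densities with a single hump in $\{x_2>0\}$ allow a still larger exponent, and it is nearly optimal.

\begin{theorem}\label{T2}
Let $\Omega=\R^2$ and $s>2$. Consider data satisfying \textup{(A1)--(A3)} such that $\{\rho_0>\epsilon\}$ is connected for all $0<\epsilon<\max\rho_0$.

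\textup{(a)} If $0<\beta<\frac{s^2}{3s+2}$, then
\begin{equation}\label{uniform}
\sup_{\tau\in[0,t]}\|\rho(\tau)\|_{\dot H^s}\ge c\,t^\beta\quad\text{for all }t\ge0.
\end{equation}
The constant $c>0$ depends only on $\nu,s,\beta$, the distribution function of $\rho_0$, and an upper bound for $\|x_2\rho_0\|_{L^1}+\|u_0\|_{L^2}+\||x|u_0\|_{L^1}$.

\textup{(b)} If $\beta>\frac s3$, then \eqref{uniform} does not hold with such a constant.
\end{theorem}

\begin{remark}
Since $\frac{s^2}{3s+2}>\frac s3-\frac29$, the critical exponent in \eqref{uniform} lies in $(\frac s3-\frac29,\frac s3]$. In particular its slope as $s\to\infty$ is exactly $\frac13$. We do not determine this exponent for a fixed $s$, and we do not claim that Theorem \ref{T1} is sharp. Part \textup{(b)} uses a family of solutions. Whether any single solution satisfying \textup{(A1)--(A3)} obeys an algebraic upper bound for all time is left open.
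\end{remark}

The proof in \cite{KPY} differentiates the potential energy twice, which produces a viscous term containing $\nabla\rho$. We test the velocity equation against smoother fields, so that no derivative of $\rho$ appears. In the torus the test field is the Stokes velocity generated by $\rho$, as in \cite{P}. In the plane we use an explicit field that has the sign of $\rho$ up to a small error. Its center moves with the fluid and is averaged against $|\rho|$, a device familiar from interaction Morawetz estimates \cite{CKSTT}.

\subsection{The torus without symmetry}
Without symmetry or walls, the energy input is unbounded. For example, $\rho=\sin x_1$, $u=-\nu^{-1}\sin x_1\,e_2$ is a steady state that dissipates energy forever. We replace symmetry by two conditions on $\rho_0$ alone.
\begin{itemize}
\item[\textbf{(B1)}] There are smooth simple closed curves $\gamma_\pm\subset\T^2$, homotopic to $\T\times\{0\}$, with $\max_{\gamma_-}\rho_0<\min_{\gamma_+}\rho_0$.
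\item[\textbf{(B2)}] There is an embedded closed disk $B\subset\T^2$ on which $\rho_0$ takes a value outside $[\min_{\partial B}\rho_0,\max_{\partial B}\rho_0]$.
\end{itemize}
Both conditions are open in $C^0$. Every Morse function satisfies (B2).

\begin{theorem}\label{T3}
Let $\rho_0,u_0\in C^\infty(\T^2)$ with $\rho_0$ satisfying \textup{(B1)--(B2)}. Then $\|\rho(t)\|_{\dot H^s}\to\infty$ for every $s>\frac12$. If $s\neq2$, then \eqref{integral} holds with
\begin{equation}\label{alpha}
\alpha=\min\Big\{\frac{2s-1}6,\frac s4\Big\}.
\end{equation}
\end{theorem}

For $s=2$, monotonicity of the norms gives every $\alpha<\frac12$. Thus for all $s>1$ we exceed the exponent of \cite{KPY} with no symmetry at all. Every nonconstant rest state $\rho=\rho(x_2)$ satisfies (B1). Hence (B2) cannot be dropped, and an open dense set of small smooth perturbations of such a state leads to growth. The idea of the proof is that the fluid can release much energy only by stretching $\gamma_\pm$ vertically. This makes $\rho$ oscillate horizontally, and so forces more dissipation.

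For generic Sobolev data, no hypothesis is needed.

\begin{theorem}\label{T4}
Let $m\ge3$ be an integer. For a residual set of data $(\rho_0,u_0)\in H^m(\T^2)\times H^{m+1}(\T^2)$ with $\nabla\cdot u_0=0$,
\[
\limsup_{t\to\infty}t^{-\beta}\|\rho(t)\|_{\dot H^m}=\infty\quad\text{for all }\beta<\frac m5 .
\]
\end{theorem}

Generic small scale creation for 2D Euler was proved by Alazard--Said \cite{AS}. Our proof converts Lagrangian stretching into Sobolev growth by an oscillatory perturbation, an idea used by Bourgain--Li \cite{BL}.

Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$, and $\nabla^\perp=(-\partial_2,\partial_1)$. The flow map of $u$ is denoted by $\Phi_t$.

\section{Small scale formation in the plane}

We recall some facts from \cite[Section 2]{KPY}. Under (A1)--(A3) the symmetries and the sign condition persist. In the plane, $\rho(t)\in C_c^\infty$ and $u(t)\in H^k$ for all $k$. With
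\[
E_P(t)=\int\rho x_2\,dx=\int|\rho x_2|\,dx,\qquad E=E_P+\tfrac12\|u\|^2,\qquad D=\|\nabla u\|,
\]
we have, in both domains,
\begin{equation}\label{energy}
E'=-\nu D^2,\qquad\text{so}\qquad \int_0^\infty D^2\,dt\le E(0)/\nu .
\end{equation}
In this section $\Omega=\R^2$, and constants depend only on the quantities listed in Theorem \ref{T2}(a). Set
\[
\eta=\eta(T)=\int_{T/2}^{4T}D^2\,dt,\qquad \lambda(t)=\|\rho(t)\|_{\dot H^s}^{1/s}.
\]
Nash's inequality and the conservation of $L^p$ norms give $\lambda\ge c$. Fix cutoffs $\chi\in C_c^\infty(B_2)$ and $\zeta\in C_c^\infty(\frac12,4)$ with values in $[0,1]$, equal to $1$ on $B_1$ and on $[1,2]$ respectively.

\subsection{A virial estimate with a moving center}
For a test function $\psi$, define
\[
S_\psi(t)=\iint|\rho(y,t)|\,\rho(x,t)\,\partial_1\psi(x-y_1e_1)\,dx\,dy .
\]

\begin{lemma}\label{virial}
Let $\ell\ge2$ and $\psi\in C_c^\infty(B_{2\ell})$. Then $S_\psi(t)\to0$ as $t\to\infty$. If $\ell=A\sqrt T$ with $T\ge4$ and $1\le A\le T$, then
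\[
\frac1T\Big|\int\zeta(t/T)S_\psi(t)\,dt\Big|\le\frac{CA^2}{\sqrt T}\|\nabla^2\psi\|\big(\sqrt\eta+\eta\sqrt{\log T}\big).
\]
\end{lemma}

\begin{proof}
Let $\varphi_y=\nabla^\perp\psi(\cdot-y_1e_1)$ and $G(t)=\int|\rho(y,t)|\langle u(t),\varphi_y\rangle\,dy$. Poincar\'e's inequality gives $\|\psi\|\le C\ell\|\nabla\psi\|\le C\ell^2\|\nabla^2\psi\|$. Integrating by parts, we get
\begin{equation}\label{G1}
|G|\le C\ell^2\|\nabla^2\psi\|D .
\end{equation}
Since $|\rho|$ is transported and $\nabla\cdot\varphi_y=0$,
\[
G'+S_\psi=\int|\rho(y)|\Big(\langle u\otimes u-\nu\nabla u,\nabla\varphi_y\rangle+u_1(y)\langle\partial_1u,\varphi_y\rangle\Big)dy .
\]
Ladyzhenskaya's inequality and \eqref{energy} give $\|u\otimes u\|\le CD$. Next split $u$ at the frequencies $1/\ell$ and $1$. The low part is at most $C\|u\|/\ell$ in $L^\infty$, the middle part is at most $C\sqrt{\log\ell}\,D$ in $L^\infty$, and the high part is at most $D$ in $L^2$. Hence $\|\rho u\|_{L^1}\le C/\ell+C\sqrt{\log\ell}\,D$, and
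\begin{equation}\label{G2}
|G'+S_\psi|\le C\|\nabla^2\psi\|\big(D+\ell\sqrt{\log\ell}\,D^2\big).
\end{equation}
Multiply by $\zeta(t/T)$ and integrate by parts in time. By \eqref{G1} and $\int_{T/2}^{4T}D\,dt\le2\sqrt{T\eta}$, we obtain the stated inequality.

For fixed $\psi$ and any $\phi\in C_c^\infty(\R)$, the same computation and \eqref{energy} show that $\int\phi(\tau-t)S_\psi(\tau)\,d\tau\to0$ as $t\to\infty$. Also $|S_\psi'|\le C\|\nabla^2\psi\|_{L^\infty}\|\rho u\|_{L^1}$ is bounded. Therefore $S_\psi(t)\to0$.
\end{proof}

We measure the scale of $\rho(t)$ by
\[
h(t)=\max\Big\{r\in(0,1]:\ \|\rho(\cdot+z,t)-\rho(\cdot,t)\|\le\tfrac18\|\rho_0\|\text{ for all }|z|\le r\Big\}.
\]
With $\sigma=\min\{s,1\}$, interpolation gives $\|\rho(\cdot+z)-\rho\|\le C(|z|\lambda)^\sigma$. Consequently
\begin{equation}\label{hlambda}
h(t)\ge c/\lambda(t).
\end{equation}

\begin{lemma}\label{signal}
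There is $\ell_0\ge2$ with the following property. For $\ell\ge\ell_0$ and $0<r\le1$ there is $\psi\in C_c^\infty(B_{2\ell})$ such that $\|\nabla^2\psi\|^2\le C\log(2\ell/r)$ and
\[
S_\psi(t)\ge c\big(h(t)^2-r^2\big)-CE(t)/\ell\quad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $w=(x_2^2+r^2)^{1/2}$ and $R=(x_1^2+w^2)^{1/2}$. Put
\[
\psi_0=x_2\arctan(x_1/w),\qquad \psi=\chi(x/\ell)\psi_0 .
\]
Then
\[
\partial_1\psi_0=\frac{x_2w}{R^2},\qquad \partial_2\psi_0=\arctan\frac{x_1}w-\frac{x_1x_2^2}{wR^2}.
\]
So $|\psi_0|\le2|x_2|$ and $|\nabla\psi_0|\le C$. Differentiating again and using $|x_2|\le w\le R$ gives $|\nabla^2\psi_0|\le C/R$. This proves the bound on $\|\nabla^2\psi\|$.

Let $K(x)=\chi(x/\ell)|x_2|w/R^2\ge0$. Since $x_2\rho\ge0$,
\[
S_\psi\ge\iint|\rho(y)||\rho(x)|K(x-y_1e_1)\,dx\,dy-CE_P/\ell .
\]
This suffices if $h<r$, so assume $h\ge r$. Restrict the integral to $x\in\Sigma=\{h\le|x_2|\le\ell/2\}$ and $y=x+z$ with $|z|\le h$. On this set $K(x-y_1e_1)\ge\frac13$.

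For $0<x_2<h$ we have $\rho(x)\ge0\ge\rho(x-he_2)$. By the definition of $h$ and oddness, $\int_{|x_2|<h}\rho^2\le\frac2{64}\|\rho_0\|^2$. Also $\int_{|x_2|>\ell/2}\rho^2\le CE_P/\ell$. Thus, for $|z|\le h$ and $\ell_0$ large,
\[
\int_\Sigma|\rho(x)||\rho(x+z)|\,dx\ge\int_\Sigma\rho^2\,dx-\tfrac18\|\rho_0\|^2\ge\tfrac12\|\rho_0\|^2 .
\]
Integrating in $z$ gives the lower bound $ch^2$.
\end{proof}

Apply the two lemmas with $r=1/T$ and $\ell=A\sqrt T$. For $T\ge\ell_0^2$ and $1\le A\le T$, they give
\begin{equation}\label{main}
\frac1T\int_T^{2T}h^2\,dt\le\frac C{\sqrt T}\Big(\frac{E(T/2)}A+A^2\big(\sqrt{\eta\log T}+\eta\log T\big)\Big)+\frac C{T^2}.
\end{equation}

\subsection{Infinite-in-time growth of Sobolev norms}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{T1} for $\Omega=\R^2$}}]
For fixed $r$ and $\ell$, the two lemmas give $\limsup_{t\to\infty}h(t)^2\le r^2+C/\ell$. Hence $h(t)\to0$, and $\lambda(t)\to\infty$ by \eqref{hlambda}.

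Let $\eta_j=\eta(2^j)$. For fixed $A$ and large $j$, \eqref{main} yields
\[
\int_{2^j}^{2^{j+1}}t^{1/2}h^2\,\frac{dt}t\le C\Big(A^{-1}+A^2\big(\sqrt{j\eta_j}+j\eta_j\big)+2^{-j}\Big).
\]
By \eqref{energy}, $\sum\eta_j<\infty$. Kronecker's lemma then shows that the Ces\`aro means of $j\eta_j$ tend to zero, and so do those of $\sqrt{j\eta_j}$. Since $A$ is arbitrary,
\[
\int_1^Tt^{1/2}h(t)^2\,\frac{dt}t=o(\log T).
\]
On $J_M$ we have $t^{1/2}h^2\ge cM^{-2/s}$ by \eqref{hlambda}. So $J_M$ has logarithmic density zero for every $M$, which also gives the $\limsup$.
\end{proof}

To go further, we show that slow growth of $\lambda$ forces the energy to decay, and we feed this decay into \eqref{main}.

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{T2}(a)}}]
Let $b=\beta/s<\frac s{3s+2}$ and $\gamma=\frac{s-1}{s+1}$. For $a=\frac{2bs}{s-1}$ we have $a<1$ and $1+(1-a)\gamma=\frac{2s(1-b)}{s+1}>4b$. Increasing $a$ slightly, we may arrange that
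\begin{equation}\label{ab}
\frac{2bs}{s-1}<a<1,\qquad 4b<1+(1-a)\gamma .
\end{equation}
Suppose that $\lambda\le T_*^b$ on $[0,T_*]$. We will reach a contradiction once $T_*$ exceeds a constant. Together with $\lambda\ge c$, this proves \eqref{uniform}.

\emph{Step 1. Spatial decay.} Let $L$ be the diameter of the connected set $\{\rho(t)>\epsilon\}$. Its projection onto one coordinate axis has length at least $L/2$. Consider the lines perpendicular to that axis. Since $\{\rho\ne0\}$ has fixed area, on a set of such lines of measure at least $L/4$ the restriction $g$ of $\rho$ satisfies $\|g\|_{L^\infty}>\epsilon$ and $|\{g\neq0\}|\le C/L$. The one-dimensional Gagliardo--Nirenberg inequality implies
\[
\|g\|_{L^\infty}\le C|\{g\ne0\}|^{s-1/2}\|g\|_{\dot H^s}.
\]
Squaring and integrating over these lines gives $\epsilon L^s\le C\lambda^s$.

The set $\{\rho>\frac12\max\rho_0\}$ has fixed area, so by \eqref{energy} it contains a point at height at most $C$. Let $z=z(t)$ be the projection of this point onto the $x_1$-axis. Taking $\epsilon=\rho(x)/2$, and using $\lambda\ge c$ and oddness, we find
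\begin{equation}\label{decay}
|\rho(x,t)|\le C\lambda(t)^s|x-z(t)|^{-s}.
\end{equation}

\emph{Step 2. Potential energy.} Let $T_1=T_*^a$ and $T_1\le T\le T_*/4$. Set
\[
\varrho=(T_1/T)^\gamma,\qquad L=(T\varrho/\log T_*)^{1/2}\in[1,\sqrt T],\qquad \psi=x_1x_2\chi(x/L).
\]
Then $\partial_1\psi=x_2$ on $B_L$, $|\partial_1\psi|\le C|x_2|$ everywhere, and $\|\nabla^2\psi\|\le CL$. If $|x-y_1e_1|\ge L$, then $x$ or $y$ is at distance at least $L/2$ from $z$. By \eqref{decay} and the bound on the area of $\{\rho\ne0\}$,
\[
S_\psi\ge\|\rho_0\|_{L^1}E_P-C\lambda^sL^{1-s}.
\]
On $[0,T_*]$, \eqref{ab} gives
\[
\lambda^sL^{1-s}\le T_*^{bs}(T_1/\log T_*)^{(1-s)/2}\varrho\le\varrho .
\]
Lemma \ref{virial} with $A=1$, together with $\eta\le C$, now yields
\begin{equation}\label{EP}
\frac1T\int_T^{2T}E_P\,dt\le C\varrho+C\sqrt{\varrho\eta}.
\end{equation}

\emph{Step 3. Total energy.} We use Schonbek's Fourier splitting \cite{S}. Oddness gives $|\hat\rho|\le C|\xi|E_P$. Since $u_0$ is divergence free and compactly supported, $|\hat u_0|\le C|\xi|$. By Duhamel's formula,
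\[
|\hat u(\xi,t)|\le C|\xi|I(t),\qquad I(t)=1+\int_0^tE\,d\tau .
\]
Splitting at $|\xi|=\kappa/\sqrt T$ gives $\|u\|^2\le T\kappa^{-2}D^2+C\kappa^4I^2/T^2$. Combine this with \eqref{EP} and the monotonicity of $E$. For every $\kappa>0$ we get
\begin{equation}\label{rec}
E(2T)\le C\kappa^{-2}\eta(T)+C(1+\kappa^2)(T_1/T)^\gamma+C\kappa^4\big(I(2T)/T\big)^2 .
\end{equation}

Given $\epsilon>0$, first use \eqref{rec} with $\kappa$ so small that the last term is at most $\epsilon$. For every integer $J$, some $j\in[J,2J]$ has $\eta(2^jT_1)\le C/J$. Taking $J=J(\epsilon)$ large, we obtain $E\le3\epsilon$ after time $2^{2J+1}T_1$, provided $T_*$ is large. Hence there is $C_\epsilon\geq 1$ such that $I(2T)/T\le C\epsilon$ for $T\ge C_\epsilon T_1$.

Now let $Q=1+\sup_{t\le T_*/2}(t/T_1)^\gamma E(t)$. Both $\eta(T)\le E(T/2)/\nu$ and $I(2T)/T$ are at most $CQ(T_1/T)^\gamma$. For $C_\epsilon T_1\le T\le T_*/4$ and any $\kappa$, \eqref{rec} gives
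\[
(2T/T_1)^\gamma E(2T)\le C(\kappa^{-2}+\kappa^4\epsilon)Q+C(1+\kappa^2).
\]
Choose $\kappa$ large and then $\epsilon$ small, so that the coefficient of $Q$ is at most $\frac12$. For $t\le2C_\epsilon T_1$ the quantity $(t/T_1)^\gamma E(t)$ is trivially bounded. It follows that $Q\le C$, and so $E(T_*/8)\le CT_*^{-(1-a)\gamma}$.

Finally, apply \eqref{hlambda} and \eqref{main} with $T=T_*/4$ and $A=1$:
\[
T_*^{-2b}\le CT_*^{-(1+(1-a)\gamma)/2}\log T_* .
\]
For large $T_*$ this contradicts \eqref{ab}.
\end{proof}

\subsection{Solutions with slow growth}
We show that a layer of thickness $1/L$ and length $L$ survives for a time almost $L^3$. We control about $L^2$ derivatives by a Cauchy--Kovalevskaya type argument.

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{T2}(b)}}]
Fix $0<\epsilon<1$. Let $\phi(y)=\exp(-(1-|y|^2)^{-4/\epsilon})$ on $B_1$ and $\phi=0$ elsewhere. Let $f_0=\phi(\cdot-2e_2)-\phi(\cdot+2e_2)$. This function is Gevrey: for some $K$, its derivatives of order $n$ are bounded by $K^{n+1}(n!)^{1+\epsilon/4}$. For large $L$, put
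\[
y=(x_1/L,Lx_2),\qquad \rho_0(x)=f_0(y),\qquad u_0=0 .
\]
These data satisfy the hypotheses. They all have the same distribution function, and $\|x_2\rho_0\|_{L^1}\le C$. We claim that
\begin{equation}\label{slow}
\|\rho(t)\|_{\dot H^s}\le CL^{(1+\epsilon)s}\quad\text{for }t\le T:=L^{3-3\epsilon}.
\end{equation}
Choosing $\epsilon$ with $(1+\epsilon)s<(3-3\epsilon)\beta$ and letting $L\to\infty$ then proves (b). Below, $C$ is independent of $L$ and $n$.

Let $N=\lceil L^2\rceil$, and define
\[
\mu(t)=L^{-\epsilon}e^{-t/T},\qquad m_n(t)=\frac{n!}{(n+1)^3\mu(t)^n}.
\]
These weights are nondecreasing in $t$. Elementary summation gives
\begin{equation}\label{conv}
\sum_{k=0}^n\binom nkm_km_{n-k}\le Cm_n,\qquad
\sum_{k=1}^n\binom nkm_{k+1}m_{n-k+1}\le\frac{Cn}{\mu^2}m_n .
\end{equation}
Let $F_n(t)$ and $U_n(t)$ be the largest $L^\infty$ norms of the $y$-derivatives of order $n$ of $\rho$ and $u$. Since $n!\le N^n$ and $(n+1)^3\le8^n$, we have $F_n(0)\le Km_n(0)$ for all $n\le N$ once $L$ is large. We make the bootstrap assumption that, on a subinterval $[0,t]$ of $[0,T]$,
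\begin{equation}\label{boot}
\operatorname{supp}\rho\subset\Sigma:=\{|y_1|,|y_2|\le4\},\qquad F_n\le2Km_n\quad\text{for }n\le N .
\end{equation}

\emph{The velocity.} We have
\[
u(t)=-\int_0^te^{\nu(t-\tau)\Delta}\mathbb P\big(\rho e_2+\nabla\cdot(u\otimes u)\big)\,d\tau,
\]
where $\mathbb P$ is the Leray projection. The kernel of $\nabla e^{\nu t\Delta}\mathbb P$ is bounded by $C(|x|+\sqrt t)^{-3}$; see \cite[Chapter 11]{LR}. So its time integral is at most $C/|x|$, and its $L^1$ norm is at most $Ct^{-1/2}$. Also
\[
\sup_x\int_\Sigma|x-x'|^{-1}dx'\le CL^{-1}\log L .
\]
Each $y$-derivative of $\rho$ of order $n\le N$ has zero integral on vertical lines. It therefore equals $\partial_{x_2}q$, with $q$ supported in $\Sigma$ and $|q|\le CF_n/L$. Hence the buoyancy term contributes at most $CL^{-2}(\log L)m_n$ to $U_n$.

For $n=N+1$, we instead put one $y$-derivative on the kernel, at the cost of a factor $L$. The contribution is then at most $C(\log L)m_N\le CL^{-2}(\log L)m_{N+1}$.

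Let $U(t)=\sup_{\tau\le t}\max_{n\le N+1}U_n(\tau)/m_n(\tau)$. By Leibniz's rule and \eqref{conv},
\[
U\le CL^{-2}\log L+C\sqrt T\,U^2 .
\]
Since $U(0)=0$ and $\sqrt T\le L^{3/2}$, continuity gives $U\le CL^{-2}\log L$.

\emph{The density.} In the $y$ variables, $\rho$ is transported by the field
\[
v_1=u_1/L,\qquad v_2=Lu_2=-\int_0^{y_2}\partial_{y_1}v_1\,dy_2' .
\]
On $\Sigma$, the $y$-derivatives of $v$ of order $k\le N$ are thus bounded by $CL^{-3}(\log L)m_{k+1}$. Differentiate the transport equation and integrate along characteristics. Using \eqref{conv} and $m_n'=nm_n/T$, we get
\[
F_n(t)\le F_n(0)+CL^{-3+2\epsilon}\log L\int_0^tnm_n\,d\tau\le\big(K+CL^{-\epsilon}\log L\big)m_n(t).
\]
The support of $\rho$ moves by at most $CL^{-2\epsilon}\log L$ in the $y$ variables. For large $L$ this strictly improves \eqref{boot}, which therefore holds on $[0,T]$. In particular $\|\rho(t)\|_{\dot H^k}\le C_kL^{(1+\epsilon)k}$ for each fixed integer $k$. Interpolation gives \eqref{slow}.
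\end{proof}

\section{Small scale formation in the torus}

In this section constants may depend on the solution. Let $\bar\rho$ and $\bar u(t)$ denote spatial means. Passing to a frame moving with velocity $\bar u(t)$, and subtracting $\bar\rho$ and $\bar u$, produces another solution of \eqref{B}. This changes neither $\|\rho\|_{\dot H^s}$, nor $\nabla\Phi_t$, nor (B1)--(B2). So we may assume that $\rho$ and $u$ have mean zero. The identity
\begin{equation}\label{kin}
\tfrac12\tfrac d{dt}\|u\|^2+\nu\|\nabla u\|^2=-\langle\rho,u_2\rangle
\end{equation}
and Poincar\'e's inequality then give $\|u(t)\|\le C$.

\subsection{Dissipation and horizontal oscillation}
Set
\[
\delta(t)=\|\partial_1\rho(t)\|_{\dot H^{-2}}^2,\qquad W(t)=1+\int_0^t\|\nabla u\|^2\,d\tau .
\]
The next lemma adapts \cite[Proposition 3.2]{P} to the case where $W$ may be unbounded.

\begin{lemma}\label{corrector}
For every smooth solution,
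\[
\int_0^t\delta\,d\tau\le CW(t),\qquad \int_0^\infty\delta\,W^{-q}\,dt<\infty\quad\text{for all }q>1 .
\]
If $W$ is bounded, then $\delta(t)\to0$.
\end{lemma}

\begin{proof}
Let $v=(-\Delta)^{-1}\mathbb P(\rho e_2)$, so that $\|\nabla v\|^2=\langle\rho e_2,v\rangle=\delta$. The quantity $G=\langle u,v\rangle=\langle(-\Delta)^{-1}u_2,\rho\rangle$ is bounded, and
\[
G'=-\delta+\langle u\otimes u-\nu\nabla u,\nabla v\rangle+\langle\rho u,\nabla(-\Delta)^{-1}u_2\rangle\le-\tfrac12\delta+C\|\nabla u\|^2 .
\]
Here we used the inequalities of Ladyzhenskaya and Poincar\'e. Thus $\delta\le CW'-2G'$, which gives the first bound. For the second, multiply by $W^{-q}$ and integrate by parts, noting that $W^{-q}$ has total variation at most $1$.

Finally, $\|\partial_1\rho_t\|_{\dot H^{-2}}\le\|\rho u\|\le C$, so $\delta$ is Lipschitz. If $W$ is bounded, $\delta$ is also integrable, and so it tends to zero.
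\end{proof}

For a function $g$ on $\T$, let $V(g)$ be the supremum of $\sum_j|g(b_j)-g(a_j)|^2$ over all finite families of arcs $[a_j,b_j]$ with disjoint interiors. For $f$ on $\T^2$, let
\[
\V(f)=\int_\T V(f(\cdot,x_2))\,dx_2 .
\]
The following estimates do not involve the equation and are proved in the appendix. The projection onto $\sin x_2$ in (b) is taken from \cite{KY}.

\begin{lemma}\label{static}
Let $f\in C^\infty(\T^2)$ and $s>\frac12$.

\textup{(a)} If $s\ne2$ and $\alpha$ is given by \eqref{alpha}, then
\[
\V(f)^{1+\frac1{2\alpha}}\le C(s)\|\partial_1f\|_{\dot H^{-2}}^2\|f\|_{\dot H^s}^{1/\alpha}.
\]

\textup{(b)} If $f(0,\cdot)=0$ and $\alpha=\frac{2s-1}6$, then
\[
|\langle f,\sin x_2\rangle|^{2+\frac1\alpha}\le C(s)\|\partial_1f\|_{\dot H^{-2}}^2\|f\|_{\dot H^s}^{1/\alpha}.
\]
\end{lemma}

Lift $\Phi_t$ to the cylinder $\T\times\R$, and let $\mathcal D$ be a bounded fundamental domain for the translation by $2\pi e_2$. The function $P(t)=\int_{\mathcal D}\rho_0\,(\Phi_t)_2\,dx$ satisfies $P'=\langle\rho,u_2\rangle$. Since $\rho_0$ has mean zero, \eqref{kin} gives
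\begin{equation}\label{input}
W(t)\le C+C|P(t)|\le C+C\operatorname{osc}_{\mathcal D}(\Phi_t)_2 .
\end{equation}
Part (a) of the next lemma is a variant of the bubble argument in \cite[Section 4]{KY}. Part (b) is what replaces symmetry.

\begin{lemma}\label{topology}
\textup{(a)} If \textup{(B2)} holds, then $\V(\rho(t))\ge c>0$ for all $t$.

\textup{(b)} If \textup{(B1)} holds, then $W(t)\le C+C\V(\rho(t))$ for all $t$.
\end{lemma}

\begin{proof}
(a) Suppose, say, that $\max_B\rho_0>\max_{\partial B}\rho_0$. For some $\mu>0$, the set $B'=\{x\in B:\rho_0(x)\ge\max_{\partial B}\rho_0+\mu\}$ has positive area. The horizontal circles that meet $\Phi_t(B')$ form a set of measure at least $|B'|/2\pi$. They are not contractible, so each of them also meets $\Phi_t(\partial B)$. On each of them, therefore, $V\ge\mu^2$.

(b) Let $\mu=\min_{\gamma_+}\rho_0-\max_{\gamma_-}\rho_0$. The lifts of $\Phi_t(\gamma_-)$ to the cylinder are disjoint closed curves $\Gamma_n=\Gamma_0+2\pi ne_2$. Consecutive lifts bound annuli with disjoint interiors. Each annulus contains one lift of $\Phi_t(\gamma_+)$, which separates its two boundary curves.

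Let $Z$ be the oscillation of $x_2$ on $\Gamma_0$. Taking for $\mathcal D$ one of the annuli at time zero, \eqref{input} gives $W\le C+CZ$.

Every horizontal circle meets $\Gamma_n$ for at least $\frac Z{2\pi}-1$ consecutive values of $n$. It therefore crosses at least $\frac Z{2\pi}-2$ of the annuli from one boundary curve to the other. Each crossing contains an arc from a lift of $\Phi_t(\gamma_-)$ to a lift of $\Phi_t(\gamma_+)$, along which $\rho$ changes by at least $\mu$. These arcs have disjoint interiors. Hence $\V(\rho(t))\ge\mu^2(Z-4\pi)$.
\end{proof}

\subsection{Infinite-in-time growth of Sobolev norms}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{T1} for $\Omega=\T^2$}}]
By \eqref{energy}, $W$ is bounded. So $\delta$ is integrable and tends to zero. By symmetry, $\rho(0,\cdot,t)=0$ for all $t$. The sign condition gives, for small fixed $\epsilon$,
\[
\langle\rho,\sin x_2\rangle=\int|\rho||\sin x_2|\,dx\ge\epsilon\big(\|\rho_0\|_{L^1}-C\epsilon\|\rho_0\|_{L^\infty}\big)>0 .
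\]
Lemma \ref{static}(b) now yields $\|\rho\|_{\dot H^s}^{-1/\alpha}\le C\delta$. This proves \eqref{integral} and $\|\rho(t)\|_{\dot H^s}\to\infty$. Finally, \eqref{integral} implies $\int_{J_M}\frac{dt}t<\infty$ for every $M$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{T3}}}]
Let $s\ne2$ and $q=1+\frac1{2\alpha}>1$. Lemma \ref{topology} gives $W\le C\V(\rho)$. By Lemma \ref{static}(a),
\begin{equation}\label{key}
\|\rho(t)\|_{\dot H^s}^{-1/\alpha}\le C\delta(t)W(t)^{-q}.
\end{equation}
The right side is integrable by Lemma \ref{corrector}. It also tends to zero: either $W\to\infty$ while $\delta$ stays bounded, or $W$ is bounded and $\delta\to0$. Thus $\|\rho(t)\|_{\dot H^s}\to\infty$. The same follows for $s=2$ by monotonicity in $s$.
\end{proof}

\subsection{Generic initial data}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{T4}}}]
By \cite{HKZ}, data in $H^m\times H^{m+1}$ generate unique global solutions that are locally bounded in this space. Fix $0<\beta<\frac m5$, and let $\mathcal F_M$ be the set of data with $\|\rho(t)\|_{\dot H^m}\le M(1+t)^\beta$ for all $t$. The $L^2$ estimate for the difference of two solutions requires Lipschitz bounds on only one of them. So $\rho(t)$ depends continuously on the data in $L^2$, and $\mathcal F_M$ is closed. By Baire's theorem, it suffices to show that $\mathcal F_M$ has empty interior.

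Suppose that $\mathcal F_M$ contains a ball of radius $\epsilon$. We may assume that its center $(\rho_0,u_0)$ is smooth and that $\rho_0$ is a Morse function. Fix a time $t$ and write $\Psi=\Phi_t^{-1}$. Choose $i,j$ so that $L=\|\partial_i\Psi_j\|_{L^\infty}$ is maximal. Pick a smooth $g$ with $\|g\|=1$ such that $|\partial_i\Psi_j|\ge L/2$ on the support of $g\circ\Psi$. Define
\[
\theta_n=\epsilon n^{-m}g(x)\cos(nx_j).
\]
For large integers $n$, the data $(\rho_0+\theta_n,u_0)$ lie in the ball. Let $(\rho^n,u^n)$ be the solution and $\Phi^n$ its flow map.

In the next computation, times range over $[0,t]$ and constants may depend on $t$ and $g$, but not on $n$. Let $w=u^n-u$, and let $Y=\Phi^n-\Phi$ be the difference of the lifted flows. The functions $\rho_0+\theta_n$ are uniformly Lipschitz and the flows preserve area. Therefore
\[
\rho^n-\rho=\theta_n\circ\Phi^{-1}+R_n,\qquad \|R_n\|\le C\|Y\| .
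\]
Moreover, $\|\theta_n\circ\Phi^{-1}\|_{H^{-1}}\le C\|\theta_n\|_{H^{-1}}\le Cn^{-m-1}$. The equations for $Y$ and $w$ give
\[
\tfrac d{d\tau}\big(\|Y\|^2+\|w\|^2\big)+2\nu\|\nabla w\|^2\le C\big(\|Y\|^2+\|w\|^2\big)+Cn^{-m-1}\|w\|_{H^1}.
\]
By Young's and Gr\"onwall's inequalities, $\|R_n(t)\|=O(n^{-m-1})$.

Now test against
\[
\phi_n=(\partial_i\Psi_j)^{-m}(g\circ\Psi)\cos\big(n\Psi_j-\tfrac{m\pi}2\big).
\]
We have $\|\phi_n\|\le(2/L)^m$ and $\partial_i^m\phi_n=n^m(g\circ\Psi)\cos(n\Psi_j)+O(n^{m-1})$. Hence
\[
\frac\epsilon2=\lim_{n\to\infty}\langle\rho^n(t)-\rho(t),\partial_i^m\phi_n\rangle\le2M(1+t)^\beta(2/L)^m .
\]
Since $\det\nabla\Phi_t=1$, it follows that $\|\nabla\Phi_t\|_{L^\infty}\le C(1+t)^{\beta/m}$, now with $C$ independent of $t$.

By \eqref{input}, $W(t)\le C(1+t)^{\beta/m}$. On the other hand, $\rho_0$ satisfies (B2). Lemmas \ref{topology}(a) and \ref{static}(a), with $s=m$ and $\alpha=\frac m4$, give $\delta(t)\ge c(1+t)^{-4\beta/m}$. The first bound of Lemma \ref{corrector} then forces $1-\frac{4\beta}m\le\frac\beta m$. This contradicts $\beta<\frac m5$.
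\end{proof}

\appendix
\section{Proof of Lemma \ref{static}}

Write $d=\|\partial_1f\|_{\dot H^{-2}}$ and $M=\|f\|_{\dot H^s}$, so that $d\le M$. We may assume $d>0$, since otherwise both left sides vanish.

\begin{proof}[\textbf{\textup{Proof of part (a)}}]
For real $p,q$ we have $(p-q)^2\le2\big|p|p|-q|q|\big|$. Hence $|g(b)-g(a)|^2\le4\int_a^b|g||g'|$, and so $\V(f)\le4\|f\|\|\partial_1f\|$.

For dyadic $K\ge1$, let $f_K$ be the part of $f$ with frequencies $K\le|k|<2K$ and $k_1\ne0$. Then
\[
\|f_K\|\le\|\partial_1f_K\|\le4K^2d,\qquad \|\partial_1f_K\|\le2K\|f_K\|\le2K^{1-s}M .
\]
Therefore
\[
\V(f_K)\le C\min\{K^4d^2,\ K^{2-s}dM,\ K^{1-2s}M^2\}.
\]
The functional $\V^{1/2}$ is a seminorm that vanishes on functions of $x_2$ alone. So $\V(f)^{1/2}\le\sum_K\V(f_K)^{1/2}$.

If $s<2$, use the last two bounds and split the sum at $K^{s+1}=M/d$. If $s>2$, use the first two and split at $K^{s+2}=M/d$. Summing the geometric series gives, respectively,
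\[
\V(f)\le Cd^{\frac{2s-1}{s+1}}M^{\frac3{s+1}}\qquad\text{and}\qquad\V(f)\le Cd^{\frac{2s}{s+2}}M^{\frac4{s+2}} .
\]
Raising to the power $1+\frac1{2\alpha}$ proves (a).
\end{proof}

\begin{proof}[\textbf{\textup{Proof of part (b)}}]
Let $g(x_1)=\int_\T f(x_1,x_2)\sin x_2\,dx_2$. Its Fourier coefficients are combinations of $\hat f(k,\pm1)$, so $\|g\|_{\dot H^{-1}}\le Cd$ and $\|g\|_{\dot H^s}\le CM$. Since $g(0)=0$, for every $K\ge1$ we have
\[
|\langle f,\sin x_2\rangle|=C|\hat g(0)|\le C\sum_{k\ne0}|\hat g(k)|\le C\big(K^{3/2}d+K^{1/2-s}M\big).
\]
Choosing $K^{s+1}=M/d$ gives $|\langle f,\sin x_2\rangle|^2\le Cd^{\frac{2s-1}{s+1}}M^{\frac3{s+1}}$, which is (b).
\end{proof}

\end{document}
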